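\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\width}{\operatorname{width}}
\newcommand{\rw}{\operatorname{rw}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The affine plank conjecture beyond symmetric bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 52A40; Secondary 52C17}

\begin{document}

\begin{abstract}
Bang's \emph{affine plank conjecture} says that planks covering a convex body have total relative width at least one.
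We prove it, in every dimension, for all bodies $(1-t)C+t(-C)$, where $C$ is an arbitrary convex body and $1/8\le t\le 7/8$.
The case $t=1/2$ is Ball's 1991 theorem, and the case $t=0$ is the full conjecture, which is still open.
For arbitrary planar bodies, we raise the lower bound from about $0.836$ to $4\sqrt3-6\approx 0.928$.
\end{abstract}

\maketitle

\section*{Introduction}

The plank problem goes back to a 1932 paper of Tarski \cite{tarski}, and was settled by Bang two decades later \cite{bang}.
{\em Can several planks cover a convex body more cheaply than a single one?}

A plank with normal $u\in\Sph^{d-1}$ is a set $P=\{x\in\R^d:\alpha\le\langle x,u\rangle\le\beta\}$, and $\width(P):=\beta-\alpha$.
For a non-empty compact convex set $C\subset\R^d$ and a vector $a\in\R^d$, write
\[
h_C(a)=\max_{x\in C}\langle a,x\rangle
\qquad\text{and}\qquad
w_C(a)=h_C(a)+h_C(-a).
\]
Such a set is a convex body if it has interior points. Sums of sets are Minkowski sums.

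\begin{theorem}[Bang]
\label{th:bang}
Planks that cover a convex body $K\subset\R^d$ have total width at least $\min_{u\in\Sph^{d-1}}w_K(u)$.
\end{theorem}

Bang asked whether each plank may instead be compared with the width of $K$ in its own direction. For a plank $P$ with normal $u$, this gives the affine invariant
\[
\rw_K(P):=\frac{\width(P)}{w_K(u)},
\]
called the relative width of $P$.

\begin{conjecture}[The affine plank conjecture]
\label{conj}
Every covering of a convex body $K\subset\R^d$ by planks $P_1,\dots,P_m$ satisfies
\[
\sum_{i=1}^m\rw_K(P_i)\ge1.
\]
\end{conjecture}

For affine images of bodies of constant width, the conjecture is Theorem~\ref{th:bang}.
For centrally symmetric bodies, it is a theorem of Ball \cite{ball}; shorter proofs were found by Ambrus \cite{ambrus} and by Akopyan and Polyanskii \cite{ap}.
It also holds under some restrictions on the planks, for example when they have only two directions \cite{gardner,akp}. We refer to \cite{verreault} for a survey.

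For other bodies one has weaker lower bounds. The Minkowski measure of symmetry $m^*_K$ is the least $s$ such that $sK$ contains a translate of $-K$; it satisfies $1\le m^*_K\le d$ (see \cite{toth}).
Ball's theorem implies the bound $2/(1+m^*_K)$ (see \cite{cm,by}).
Bakaev and Yehudayoff \cite{by} proved the bound $2/(1+\sqrt d)$, and noted that about $0.836$ is possible in the plane.

Our main result, Theorem~\ref{th:main}, proves the conjecture with its sharp constant for a large class of non-symmetric bodies.
Any convex body $C$ is joined to its reflection by the segment of bodies
\[
C_t:=(1-t)C+t(-C),\qquad 0\le t\le1,
\]
all of which have the same width function. Ball's theorem concerns the midpoint of this segment, and Conjecture~\ref{conj} concerns its endpoints.
We prove the conjecture on the middle three quarters, $1/8\le t\le7/8$, for every $C$ and every $d$.
The class includes all smooth bodies whose principal radii of curvature are within a factor $7$ of each other (Corollary~\ref{cor:curv}).
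It also includes polytopes that are far from symmetric. If $C$ is a simplex, then $C_{1/8}$ has Minkowski measure $(7d+1)/(d+7)$, so the bound $2/(1+m^*_K)$ tends to $1/4$ for it.

We also get bounds for arbitrary bodies: $4\sqrt3-6\approx0.928$ in the plane (Theorem~\ref{th:plane}), and $2/\bigl(1+\sqrt{(1+m^*_K)/2}\,\bigr)$ in general (Theorem~\ref{th:general}).
We do not prove the full conjecture, nor a dimension-free bound for all bodies. The last remark shows that our method cannot reach the constant $1$ for triangles.

The proofs of Bang and Ball maximize a quadratic function of signs. We argue on the dual side.
A covering defines a Markov chain on the sign vectors, and its stationary flow leads to an inequality that is \emph{linear} in the support function of the body. Information about different Minkowski summands can then be added up.
Stationary distributions play a similar role in existence proofs for correlated equilibria \cite{hs,nm}.

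\section*{Circulations}

Let $Q=\{-1,1\}^n$. For $\eps\in Q$, let $\eps^i$ be the vector obtained by changing the sign of $\eps_i$.
A \emph{circulation} is a family of numbers $f_i(\eps)\ge0$, thought of as the flow from $\eps$ to $\eps^i$, such that
\begin{equation}
\label{eq:circ}
\sum_{i=1}^n f_i(\eps)=\sum_{i=1}^n f_i(\eps^i)\quad\text{for all }\eps,
\qquad\text{and}\qquad
\sum_{\eps\in Q}f_i(\eps)=1\quad\text{for all }i.
\end{equation}
Given a circulation, define vectors $b(\eps)\in\R^n$ and an $n\times n$ matrix $M$ by
\[
b_i(\eps):=\eps_if_i(\eps)
\qquad\text{and}\qquad
M:=\sum_{\eps\in Q}\eps\,b(\eps)^T .
\]

\begin{lemma}
\label{lem:identities}
Every circulation satisfies $\sum_\eps b(\eps)=0$ and $M+M^T=2I$.
\end{lemma}

\begin{proof}
By the first condition in \eqref{eq:circ}, every function $\phi:Q\to\R$ satisfies
\[
\sum_{\eps,i}f_i(\eps)\bigl(\phi(\eps)-\phi(\eps^i)\bigr)=0.
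\]
The choice $\phi(\eps)=\eps_k$ gives $\sum_\eps b_k(\eps)=0$.
For $k\ne l$, the choice $\phi(\eps)=\eps_k\eps_l$ gives $\sum_\eps\eps_k\eps_l(f_k(\eps)+f_l(\eps))=0$, which says that $M_{lk}+M_{kl}=0$.
The second condition in \eqref{eq:circ} says that $M_{kk}=1$.
\end{proof}

The following lemma takes the place of Bang's lemma.

\begin{lemma}
\label{lem:alternative}
Let $u_1,\dots,u_n\in\R^d$, let $t_i,r_i\in\R$, and for each $\eps\in Q$ let $D_\eps\subset\R^d$ be a non-empty compact convex set.
Suppose that there are no $\eps\in Q$ and $x\in D_\eps$ with
\[
\eps_i\bigl(\langle x,u_i\rangle-t_i\bigr)\ge r_i\quad\text{for all }i.
\]
Then there are a circulation and numbers $\theta_1,\dots,\theta_n>0$ such that
\[
\sum_{\eps\in Q}h_{D_\eps}\Bigl(\sum_{i=1}^n b_i(\eps)\theta_iu_i\Bigr)<\sum_{i=1}^n\theta_ir_i .
\]
\end{lemma}

\begin{proof}
Fix $\eps$. The image of $D_\eps$ under the map $x\mapsto\bigl(\eps_i(\langle x,u_i\rangle-t_i)-r_i\bigr)_{i}$ is compact, convex, and disjoint from the closed non-negative orthant.
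Strict separation gives numbers $q_i(\eps)\ge0$ such that
\begin{equation}
\label{eq:separation}
h_{D_\eps}\Bigl(\sum_i q_i(\eps)\eps_iu_i\Bigr)<\sum_i q_i(\eps)(r_i+\eps_it_i).
\end{equation}
This inequality is strict and homogeneous in $q(\eps)$. After a small perturbation and a rescaling, we therefore have $\delta\le q_i(\eps)\le1$ for some $\delta>0$ and all $i,\eps$.

For $s\in[1,1/\delta]^n$, consider the continuous-time Markov chain on $Q$ that jumps from $\eps$ to $\eps^i$ at rate $s_iq_i(\eps)$.
It is irreducible, so it has a unique stationary distribution $\pi_s$, and $\pi_s$ is positive. Uniqueness and compactness imply that $\pi_s$ depends continuously on $s$. Hence
\[
s\longmapsto\Bigl(\frac1{\sum_\eps\pi_s(\eps)q_i(\eps)}\Bigr)_{i=1}^n
\]
is a continuous map of $[1,1/\delta]^n$ to itself. By Brouwer's theorem it has a fixed point $s$. Put
\[
f_i(\eps):=\pi_s(\eps)s_iq_i(\eps)
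\qquad\text{and}\qquad
\theta_i:=1/s_i .
\]
The first condition in \eqref{eq:circ} is the stationarity of $\pi_s$, and the second is the fixed point equation.

Multiply \eqref{eq:separation} by $\pi_s(\eps)$ and sum over $\eps$. Since $\pi_s(\eps)q_i(\eps)=\theta_if_i(\eps)$, the left side becomes the sum in the statement. The right side becomes
\[
\sum_i\theta_ir_i+\sum_i\theta_it_i\sum_\eps b_i(\eps)=\sum_i\theta_ir_i,
\]
by Lemma~\ref{lem:identities}.
\end{proof}

Given a circulation and vectors $a_1,\dots,a_n\in\R^d$, put $p(\eps):=\sum_ib_i(\eps)a_i$. For a non-empty compact convex set $C\subset\R^d$, define
\[
\Phi(C):=\sum_{\eps\in Q}h_C(p(\eps))
\qquad\text{and}\qquad
\Psi(C):=\frac1{2n}\sum_{i=1}^nw_C(a_i).
\]
Both functionals are additive, positively homogeneous, continuous, and monotone under inclusion.
Both are translation invariant (for $\Phi$, because $\sum_\eps p(\eps)=0$), and hence non-negative.
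Let $\gamma(C)$ be the largest number $\gamma\in[0,1]$ such that
\[
\Phi(C)\ge\gamma\,\Psi(C)
\]
for all $n$, all circulations, and all vectors $a_1,\dots,a_n$.

\begin{lemma}
\label{lem:cover}
Every covering of a convex body $K$ by planks $P_1,\dots,P_m$ satisfies
\[
\sum_{j=1}^m\rw_K(P_j)\ge\gamma(K).
\]
\end{lemma}

\begin{proof}
As in \cite{ball}, we first make the relative widths equal. Let $R$ be the sum on the left, and let $N$ be a positive integer.
Cover each $P_j$ by the interiors of $\lfloor N\rw_K(P_j)\rfloor+1$ parallel planks of relative width $1/N$.
Then $K$ is covered by $n\le NR+m$ open sets
\[
\{x:|\langle x,u_i\rangle-t_i|<r_i\},\qquad r_i=\frac{w_K(u_i)}{2N}.
\]
So Lemma~\ref{lem:alternative} applies with $D_\eps=K$ for all $\eps$. For the resulting circulation and the vectors $a_i=\theta_iu_i$, it says that
\[
\Phi(K)<\sum_i\theta_ir_i=\frac nN\,\Psi(K).
\]
Since $\Psi(K)>0$, we get $\gamma(K)<n/N\le R+m/N$. Let $N\to\infty$.
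\end{proof}

The advantage of $\gamma$ over the covering problem itself is that it behaves well under Minkowski addition.

\begin{claim}
\label{claim:closure}
For non-empty compact convex sets:
\begin{enumerate}
\item $\gamma(C+C')\ge\min\{\gamma(C),\gamma(C')\}$;
\item $\gamma(TC)\ge\gamma(C)$ for every affine map $T:\R^k\to\R^d$, where $C\subset\R^k$;
\item $\gamma(C)\ge\limsup_j\gamma(C^{(j)})$ if $C^{(j)}\to C$ in the Hausdorff metric.
\end{enumerate}
\end{claim}

\begin{proof}
The first and third items follow from the additivity and continuity of $\Phi$ and $\Psi$.
In the second we may take $T$ linear. Then $h_{TC}(a)=h_C(T^Ta)$, so it suffices to apply the definition of $\gamma(C)$ to the vectors $T^Ta_i$.
\end{proof}

\section*{The lower bounds}

In this section $C\subset\R^d$ is a convex body, and
\[
L:=C_{1/2}=\tfrac12C+\tfrac12(-C).
\]
Note that $h_L=w_C/2$, so $\Psi(C)=\frac1n\sum_kh_L(a_k)$.
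For $y\in L$, the segment $[-y,y]$ has a translate inside $C$. By convexity, if $y_1,\dots,y_n\in L$ and the numbers $\omega_k\ge0$ sum to one, then the zonotope $\sum_k\omega_k[-y_k,y_k]$ also has a translate inside $C$. Thus
\begin{equation}
\label{eq:zonotope}
\Phi\Bigl(\sum_k\omega_k[-y_k,y_k]\Bigr)\le\Phi(C).
\end{equation}

We begin with a counterpart for $\gamma$ of the chord form of Bang's theorem (see \cite{gardner,by}). Let $\|\cdot\|_L$ be the norm with unit ball $L$, and let $|\cdot|$ be the Euclidean norm.

\begin{lemma}
\label{lem:euclid}
Let $\beta\ge1$. If $h_L(u)+\|u\|_L\le2\beta$ for all $u\in\Sph^{d-1}$, then $\gamma(C)\ge\beta^{-2}$.
\end{lemma}

\begin{proof}
Fix a circulation and vectors $a_k$, not all zero, and put $\sigma:=\sum_k\|a_k\|_L$.
The points $x(\eps):=\sigma^{-1}\sum_k\eps_ka_k$ lie in a zonotope as in \eqref{eq:zonotope}. So
\[
\Phi(C)\ge\sum_\eps\langle p(\eps),x(\eps)\rangle
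=\frac1\sigma\sum_{k,i}M_{ki}\langle a_i,a_k\rangle
=\frac1\sigma\sum_k|a_k|^2,
\]
where the last step uses $M+M^T=2I$. By the AM--GM and Cauchy--Schwarz inequalities,
\[
n\sigma\Psi(C)=\Bigl(\sum_k\|a_k\|_L\Bigr)\Bigl(\sum_kh_L(a_k)\Bigr)
\le\Bigl(\beta\sum_k|a_k|\Bigr)^2
\le n\beta^2\sum_k|a_k|^2 .
\qedhere
\]
\end{proof}

In particular, $\gamma=1$ for bodies of constant width and, taking $d=1$, for segments.
For a triangle, the constant in the next theorem also follows from the chord form of Bang's theorem. Additivity is what carries it to all planar bodies.

\begin{theorem}
\label{th:plane}
Every covering of a convex body $K\subset\R^2$ by planks $P_1,\dots,P_m$ satisfies
\[
\sum_{i=1}^m\rw_K(P_i)\ge4\sqrt3-6 .
\]
\end{theorem}

\begin{proof}
Let $C$ be an equilateral triangle, scaled so that the regular hexagon $L$ has inradius $\varrho=\sqrt{\cos(\pi/6)}$ and circumradius $1/\varrho$.
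If a unit vector $u$ makes the angle $\varphi\in[0,\pi/6]$ with the nearest vertex of $L$, then
\[
h_L(u)+\|u\|_L=\frac{\cos\varphi+\cos(\pi/6-\varphi)}{\varrho}\le\frac{2\cos(\pi/12)}{\varrho}.
\]
Lemma~\ref{lem:euclid} gives
\[
\gamma(C)\ge\frac{\cos(\pi/6)}{\cos^2(\pi/12)}=4\sqrt3-6.
\]
Every convex polygon is a Minkowski sum of triangles and segments \cite{yb}, and $K$ is a limit of convex polygons.
By Claim~\ref{claim:closure}, $\gamma(K)\ge4\sqrt3-6$. Now apply Lemma~\ref{lem:cover}.
\end{proof}

The remaining results come from a single inequality, which holds for every body in every dimension.

\begin{lemma}
\label{lem:key}
For every circulation, all vectors $a_1,\dots,a_n$, and every $r>0$,
\[
\Psi(C)\le\frac{1+r}2\,\Phi(C)+\frac1{8r}\,\Phi(L).
\]
\end{lemma}

We derive its consequences first, and prove it afterwards.

\begin{theorem}
\label{th:main}
Let $C\subset\R^d$ be a convex body, let $1/8\le t\le7/8$, and let $K=(1-t)C+t(-C)$.
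Every covering of $K$ by planks $P_1,\dots,P_m$ satisfies
\[
\sum_{i=1}^m\rw_K(P_i)\ge1.
\]
\end{theorem}

\begin{proof}
Take $r=1/2$ in Lemma~\ref{lem:key}:
\[
\Psi(C)\le\tfrac34\Phi(C)+\tfrac14\Phi(L)=\tfrac78\Phi(C)+\tfrac18\Phi(-C)=\Phi(C_{1/8}).
\]
The same inequality for $-C$ reads $\Psi(C)\le\Phi(C_{7/8})$.
As $\Phi(C_t)$ is an affine function of $t$ and $\Psi(C_t)=\Psi(C)$, it follows that $\Psi(K)\le\Phi(K)$.
So $\gamma(K)=1$, and Lemma~\ref{lem:cover} applies.
\end{proof}

The hypothesis can be checked directly on $K$. Recall that if $h_K$ is of class $C^2$ away from the origin, then the eigenvalues of its Hessian $\nabla^2h_K(u)$ on $u^\perp$ are the principal radii of curvature of $K$ at the unit normal $u$ (see \cite[Section~2.5]{schneider}).

\begin{corollary}
\label{cor:curv}
Conjecture~\ref{conj} holds for $K$ if $-K$ is a Minkowski summand of $7K$.
In particular, it holds if $d\ge2$, the function $h_K$ is of class $C^2$ away from the origin, and
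\[
\nabla^2h_K(-u)\preceq7\,\nabla^2h_K(u)\quad\text{for all }u\in\Sph^{d-1}.
\]
\end{corollary}

\begin{proof}
Suppose that $7K=(-K)+D$ for a compact convex set $D$, that is, $h_D=7h_K-h_{-K}$.
Then $7h_D+h_{-D}=48h_K$. So $K=C_{1/8}$ for $C=D/6$, and $C$ is a convex body because $w_C=w_K$.

Under the condition on the Hessians, the positively homogeneous function $7h_K-h_{-K}$ is convex on every segment that avoids the origin.
By continuity it is convex, so it is the support function of such a set $D$.
\end{proof}

\begin{theorem}
\label{th:general}
Every covering of a convex body $K\subset\R^d$ by planks $P_1,\dots,P_m$ satisfies
\[
\sum_{i=1}^m\rw_K(P_i)\ge\frac2{1+\sqrt{(1+m^*_K)/2}}\ge\frac2{1+\sqrt{(1+d)/2}} .
\]
\end{theorem}

\begin{proof}
Take $C=K$. Since $m^*_KK$ contains a translate of $-K$, we have $\Phi(L)\le\frac{1+m^*_K}2\Phi(K)$.
With $r=\sqrt{(1+m^*_K)/8}$, Lemma~\ref{lem:key} gives
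\[
\Psi(K)\le\Bigl(\frac{1+r}2+\frac{1+m^*_K}{16r}\Bigr)\Phi(K)=\Bigl(\frac12+r\Bigr)\Phi(K).
\]
So $\gamma(K)\ge2/(1+2r)$, and Lemma~\ref{lem:cover} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For each $k$, choose $y_k\in L$ with $\langle a_k,y_k\rangle=h_L(a_k)$, and put
\[
Z:=\frac1n\sum_k[-y_k,y_k].
\]
By Lemma~\ref{lem:identities}, $\langle v,Mv\rangle=|v|^2$ for all $v\in\R^n$. In particular, $M$ is invertible. Define
\[
\lambda(\eps):=M^{-1}\eps
\qquad\text{and}\qquad
x(\eps):=\frac1n\sum_k\lambda_k(\eps)y_k .
\]
The definition of $M$ gives
\begin{equation}
\label{eq:biorth}
\sum_\eps\lambda(\eps)\,b(\eps)^T=I,
\end{equation}
and therefore
\begin{equation}
\label{eq:test}
\sum_\eps\langle p(\eps),x(\eps)\rangle=\frac1n\sum_k\langle a_k,y_k\rangle=\Psi(C).
\end{equation}

It remains to locate the points $x(\eps)$. Fix $\eps$ and write $\lambda=\lambda(\eps)$. Then
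\begin{equation}
\label{eq:sphere}
|\lambda|^2=\langle\lambda,M\lambda\rangle=\langle\lambda,\eps\rangle,
\end{equation}
which means that $\lambda$ lies on the sphere with diameter $[0,\eps]$.
Equivalently, $\mu:=2\lambda-\eps$ satisfies $|\mu|^2=n$.
Let $\mu'_k$ be the point of $[-r,r]$ nearest to $\mu_k$, and let $\mu''_k:=\mu_k-\mu'_k$.
Since $(|\mu_k|-2r)^2\ge0$,
\[
|\mu''_k|=\max\{|\mu_k|-r,0\}\le\frac{\mu_k^2}{4r},
\qquad\text{and so}\qquad
\sum_k|\mu''_k|\le\frac n{4r}.
\]
As $|\eps_k+\mu'_k|\le1+r$ and $\pm y_k\in L$, we conclude that
\[
x(\eps)=\frac1{2n}\sum_k(\eps_k+\mu'_k)y_k+\frac1{2n}\sum_k\mu''_ky_k
\ \in\ \frac{1+r}2\,Z+\frac1{8r}\,L .
\]
This holds for every $\eps$. By \eqref{eq:test} and \eqref{eq:zonotope},
\[
\Psi(C)\le\Phi\Bigl(\frac{1+r}2\,Z+\frac1{8r}\,L\Bigr)\le\frac{1+r}2\,\Phi(C)+\frac1{8r}\,\Phi(L).
\qedhere
\]
\end{proof}

\begin{remark}
We have shown that $\gamma=1$ for the bodies in Theorem~\ref{th:main} and for bodies of constant width.
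By Claim~\ref{claim:closure}, Conjecture~\ref{conj} therefore holds for every convex body that is a limit of Minkowski sums of affine images of such bodies.
One example is the sum of a centrally symmetric body and a body of constant width.
\end{remark}

\begin{remark}
Ball's theorem rests on the following fact about matrices \cite{ball,ap}: if $A$ is an $n\times n$ matrix with ones on the diagonal and $t_1,\dots,t_n\in\R$, then some $\lambda\in\R^n$ with $\sum_k\lambda_k^2\le n$ satisfies $|(A\lambda)_i-t_i|\ge1$ for all $i$.
Our proof shows that one can require the stronger inequality
\[
\sum_k\lambda_k^2\le\sum_k|\lambda_k| .
\]
Indeed, suppose not. Then Lemma~\ref{lem:alternative} applies with $u_i$ the rows of $A$, with $r_i=1$, and with $D_\eps$ the ball of diameter $[0,\eps]$.
But $\lambda(\eps)\in D_\eps$ by \eqref{eq:sphere}, so \eqref{eq:biorth} shows that the left side of its conclusion is at least $\sum_i\theta_iA_{ii}=\sum_i\theta_i$, a contradiction.
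Truncating Ball's vector $\lambda$, rather than our $2\lambda-\eps$, would give Theorem~\ref{th:main} only for $1/4\le t\le3/4$.
\end{remark}

\begin{remark}
Lemma~\ref{lem:cover} cannot prove the full conjecture, because $\gamma(T)\le49/50$ for a triangle $T$.
Let $T\subset\R^3$ be the convex hull of the standard basis, let $n=3$, and take
\[
a_1=(3,-1,-2),\qquad a_2=(-2,3,-1),\qquad a_3=(-1,-2,3).
\]
Define a circulation by the following table and its cyclic shifts.
\[
\begin{array}{c|cccc}
\eps&(+,+,+)&(+,+,-)&(+,-,-)&(-,-,-)\\ \hline
60f(\eps)&(24,24,24)&(6,0,24)&(0,1,5)&(0,0,0)\\
60p(\eps)&0&(42,42,-84)&(7,7,-14)&0
\end{array}
\]
Then $\Phi(T)=3(42+7)/60=49/20$, whereas $\Psi(T)=5/2$.
This is not a counterexample to Conjecture~\ref{conj}, since Lemma~\ref{lem:cover} gives only a lower bound.
\end{remark}

\end{document}
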